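\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\st}{\; | \;}
\newcommand{\eps}{\varepsilon}

\title{Uniform distribution, Fourier decay, and randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Weyl, $(a_n x)$ is uniformly distributed modulo one for almost every $x$ whenever the $a_n$ are distinct integers. This paper determines how much randomness the theorem uses. For nonincreasing $\varphi$, it holds for all measures with Fourier coefficients $O(\varphi(|u|))$ if and only if $\sum \varphi(u)/u$ converges, so a sufficient condition of Lyons is also necessary. The optimal discrepancy is found, up to $\eps$ in the exponent, for logarithmic decay and for regular decay between logarithmic and polynomial. In the latter range it is $\varphi(N^2)^{1/2}$, where the second moment method gives only $\varphi(N)^{1/2}$. In contrast, the square-root form of Weyl's theorem characterizes the Lebesgue null sets, and its effective versions characterize Schnorr and Martin-L\"of randomness. Both of Avigad's questions on UD random reals are also answered.
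\end{abstract}

\maketitle

\section{Introduction}
\label{introduction:section}

Let $(a_n)_{n \geq 1}$ be a sequence of integers and let $x$ be a real number. The \emph{discrepancy} of $(a_n x)$ is
\[
 D_N(x) = \sup_I \left| \frac{|\{ n \leq N \st a_n x \bmod 1 \in I \}|}{N} - \lambda(I) \right|,
\]
where $I$ ranges over subintervals of $[0,1]$ and $\lambda$ is Lebesgue measure. The sequence $(a_n x)$ is \emph{uniformly distributed modulo one} when $D_N(x) \to 0$. The metric theory of such sequences begins with Weyl \cite{weyl}.

\begin{theorem}
Whenever the integers $a_n$ are distinct, $D_N(x) \to 0$ for almost every $x$.
\end{theorem}

Avigad \cite{avigad} calls $x$ \emph{UD random} if this conclusion holds for all computable sequences of distinct integers. He proved that Schnorr random reals are UD random, and asked how random a UD random real has to be; see also \cite{becher:grigorieff,calvert:franklin}. The problem has two sides. One can ask how far Lebesgue measure can be weakened in Weyl's theorem, and one can ask whether some form of the theorem is strong enough to recover the usual notions of randomness. We will deal with both.

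Let $\varphi : [1,\infty) \to (0,1]$ be nonincreasing. Write $e(x) = e^{2\pi i x}$, and say that a probability measure $\mu$ on $\RR/\ZZ$ \emph{has decay $\varphi$} if its coefficients $\hat\mu(u) = \int e(ux) \, d\mu$ are $O(\varphi(|u|))$. Building on Davenport, Erd\H{o}s, and LeVeque \cite{del}, Lyons \cite{lyons} showed that Weyl's theorem holds for such a measure if $\sum \varphi(u)/u$ converges. For the sequence $a_n = 2^n$ he showed that the convergence of $\sum \varphi(u)/(u \log u)$ is enough, and is essentially sharp. To my knowledge the range between the two conditions, which includes $(\log u)^{-\alpha}$ for $0 < \alpha \leq 1$, has not been settled for general sequences. Section~\ref{decay:section} shows that the first condition is necessary, with no regularity assumption on $\varphi$.

Section~\ref{rate:section} finds the rate of convergence that a given subpolynomial decay guarantees. For decay $(\log u)^{-\alpha}$ with $\alpha > 1$ it is $(\log N)^{-(\alpha-1)/2}$. For faster decay it is $\varphi(N^2)^{1/2}$, while the second moment method of \cite{del} gives only $\varphi(N)^{1/2}$. Both rates are optimal up to $\eps$ in the exponent, and in both cases the extremal sequences are built from squares.

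Since Weyl's theorem holds for some singular measures, it cannot characterize the null sets, and for this reason Rute \cite{rute} does not count UD randomness as a true notion of randomness. In Section~\ref{randomness:section} I show that the obstacle disappears once the theorem is stated with its sharp square-root bound on exponential sums. That statement characterizes the null sets, the Martin-L\"of random reals, and the Schnorr random reals.

Section~\ref{questions:section} answers the two questions with which \cite{avigad} ends. There is a UD random real in whose binary expansion the 0's never outnumber the 1's, and there is a Church stochastic real that is not UD random.

Throughout, we write
\[
 S_N(x) = \sum_{n \leq N} e(a_n x) \qquad\text{and}\qquad S_A(x) = \sum_{a \in A} e(ax)
\]
for finite $A \subseteq \ZZ$. Translating $A$ does not change $|S_A|$. We write $hA = \{ha \st a \in A\}$, $\|x\|$ for the distance from $x$ to $\ZZ$, and $X \ll Y$ for $X = O(Y)$.

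\section{A necessary and sufficient condition on Fourier decay}
\label{decay:section}

Say that \emph{Weyl's theorem holds for $\mu$} if, for each sequence of distinct integers, $D_N(x) \to 0$ for $\mu$-almost every $x$. Our first result is the following.

\begin{theorem}
\label{decay:thm}
Weyl's theorem holds for every measure with decay $\varphi$ if and only if $\sum_{u \geq 1} \varphi(u)/u$ converges. If the series diverges, there are a probability measure $\mu$ with $|\hat\mu(u)| \leq \varphi(|u|)$ for all $u \neq 0$ and an increasing sequence $(a_n)$ such that, for $\mu$-almost every $x$, $(a_n x)$ is not uniformly distributed modulo one.
\end{theorem}

In particular, decay $(\log u)^{-\alpha}$ suffices exactly when $\alpha > 1$, and not for all $\alpha > 0$ as is remarked in \cite[Section 3]{avigad}.

Sufficiency is Lyons's result, and we recall the argument. By \cite{del}, whose proof applies to any probability measure, $(a_n x)$ is uniformly distributed for $\mu$-almost every $x$ provided that
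\begin{equation}
\label{del:eq}
 \sum_N \frac{1}{N^3} \int |S_N(hx)|^2 \, d\mu < \infty \quad \text{for every integer $h \neq 0$.}
\end{equation}
If $\mu$ has decay $\varphi$ and $|A| = N$, then
\begin{equation}
\label{second:eq}
 \int |S_A|^2 \, d\mu = \sum_{a,b \in A} \hat\mu(a-b) \ll N \sum_{u \leq N} \varphi(u),
\end{equation}
and \eqref{del:eq} follows from the convergence of $\sum \varphi(u)/u$.

For necessity, we use a generalized Riesz product to reduce the problem to a finite one. By a \emph{density} we mean a nonnegative trigonometric polynomial $F$ with integral $1$, and we write $\hat F(w) = \int e(wx) F(x) \, dx$.

\begin{lemma}
\label{gluing:lemma}
Let $\eta$ be a positive function such that, for large $N$, $\eta(N)$ is nonincreasing and $N\eta(N)$ is nondecreasing. Suppose that for every positive integer $L$ there are a density $F$ and finite sets of integers $A_1, \ldots, A_r$, with $|A_1| \geq L$, such that:
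\begin{enumerate}
 \item[(a)] $|\hat F(w)| \leq \varphi(L|w|)$ for all $w \neq 0$.
 \item[(b)] With $n_i = |A_1| + \cdots + |A_i|$, the set
 \[
  U = \{ x \st \text{$|S_{A_i}(x)| > n_i \eta(n_i)$ for some $i$} \}
 \]
 satisfies $\int_U F \geq 1 - 1/L$.
\end{enumerate}
Then there are a probability measure $\mu$ with $|\hat\mu(u)| \leq \varphi(|u|)$ for all $u \neq 0$ and an increasing sequence of positive integers such that, for $\mu$-almost every $x$, $|S_N(x)| \geq N\eta(N)/4$ for infinitely many $N$.
\end{lemma}

\begin{proof}
We proceed in stages $j = 1, 2, \ldots$. Suppose that the earlier stages have produced integers $L_l$ and $d_l$ for $l < j$, and $N_j$ terms of the sequence. Choose an integer
\[
 L_j > \max\Bigl( 2^j, \; N_j, \; 2\sum_{l<j} L_l d_l \Bigr),
\]
and apply the hypothesis with $L = 2L_j$ to obtain $F_j$, $U_j$, and sets $A_1, \ldots, A_r$. Since $U_j$ is open, there is a real trigonometric polynomial $T_j \leq 1_{U_j}$ with $\int T_j F_j \geq 1 - 2^{-j}$. Let $d_j \geq 1$ bound the degrees of $F_j$ and $T_j$. Extend the sequence by translates of $L_j A_1, \ldots, L_j A_r$, in that order, placed so that it remains positive and increasing.

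By the choice of $L_j$, an integer has at most one representation as a finite sum $u = \sum L_j w_j$ with $|w_j| \leq d_j$. So the products $\prod_{j \leq J} F_j(L_j x)$ are densities, and each of their Fourier coefficients is eventually constant in $J$. They therefore converge weakly to a probability measure $\mu$, with $\hat\mu(u) = \prod \hat F_j(w_j)$ if $u$ has such a representation and $\hat\mu(u) = 0$ otherwise. If $w_j$ is the last nonzero coefficient in the representation of $u$, then $|u| \leq 2L_j|w_j|$, and hence
\[
 |\hat\mu(u)| \leq |\hat F_j(w_j)| \leq \varphi(2L_j|w_j|) \leq \varphi(|u|).
\]

We also have $\hat\mu(L_j w) = \hat F_j(w)$ for $|w| \leq d_j$, so
\[
 \mu(\{x \st L_j x \in U_j\}) \geq \int T_j(L_j x) \, d\mu = \int T_j F_j \geq 1 - 2^{-j}.
\]
Thus for $\mu$-almost every $x$ and all large $j$, one of the sets of stage $j$ satisfies $|S_{L_j A_i}(x)| > n_i\eta(n_i)$. The left side equals $|S_{N''}(x) - S_{N'}(x)|$ for some $N'$ and $N''$ between $N_j$ and $N_j + n_i \leq 2n_i$. Taking $N$ to be one of these two, we get
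\[
 |S_N(x)| \geq \frac{n_i\eta(n_i)}{2} \geq \frac{2n_i\,\eta(2n_i)}{4} \geq \frac{N\eta(N)}{4}.
\]
Since $N_j \to \infty$, the lemma follows.
\end{proof}

Our densities will be built from the Fej\'er kernel $K_R(x) = \sum_{|w|<R} (1 - |w|/R)\, e(wx)$. This is a density, and the bound $K_R(x) \leq 1/(4R\|x\|^2)$ gives
\begin{equation}
\label{fejer:eq}
 \int_{\|x\| \geq \rho} K_R(x) \, dx \leq \frac{1}{2R\rho}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{decay:thm}]
Suppose the series diverges. By the Weyl criterion, it is enough to verify the hypothesis of Lemma~\ref{gluing:lemma} with $\eta = 1/4$. Given $L$, choose $k_0$ with $2^{k_0} \geq 3L$. Since $\varphi$ is nonincreasing, $\sum_k \varphi(2L \cdot 16^k)$ diverges. So there are $k_1$ and weights $c_{k_0}, \ldots, c_{k_1}$ with sum $1$ such that $0 \leq c_k \leq \varphi(2L \cdot 16^k)$. Let $q_k$ be a prime between $4^k$ and $2 \cdot 4^k$, and set
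\[
 F(x) = \sum_{k=k_0}^{k_1} c_k K_{4^k}(q_k x), \qquad A_k = q_k\{1, \ldots, 2^k\} \quad (k_0 \leq k \leq k_1).
\]

The nonzero frequencies of the $k$th summand are the numbers $w q_k$ with $0 < |w| < 4^k$. None of them is divisible by $q_l$ for $l > k$, so distinct summands share no nonzero frequency. Since $|wq_k| < 2 \cdot 16^k$, condition (a) holds.

If $\|q_k x\| < 2^{-k}/6$, every term of $S_{A_k}(x)$ has real part greater than $1/2$, so $|S_{A_k}(x)| > 2^{k-1} \geq n_k/4$. By \eqref{fejer:eq}, the remaining points have mass at most $3 \cdot 2^{-k} \leq 1/L$ under $K_{4^k}(q_k x)$. This gives (b).
\end{proof}

\section{The optimal rate of convergence}
\label{rate:section}

We now ask how small the discrepancy must be when the decay is faster than Theorem~\ref{decay:thm} requires.

\begin{theorem}
\label{rate:thm}
Suppose that one of the following holds:
\begin{enumerate}
 \item[(i)] $\varphi(u) = (1 + \log u)^{-\alpha}$ with $\alpha > 1$, and $\delta(N) = (\log N)^{-(\alpha-1)/2}$.
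 \item[(ii)] $\varphi(u) = \exp(-\omega(\log u))$, where $\omega : [0,\infty) \to [0,\infty)$ is nondecreasing and concave, $\omega(t)/\log t \to \infty$, and $\omega(t)/t \to 0$; and $\delta(N) = \varphi(N^2)^{1/2}$.
\end{enumerate}
Let $0 < \eps < 1$. Then for every measure $\mu$ with decay $\varphi$ and every sequence of distinct integers,
\[
 D_N(x) = O(\delta(N)^{1-\eps}) \quad \text{for $\mu$-almost every $x$.}
\]
Conversely, there are a measure $\mu$ with decay $\varphi$ and an increasing sequence of integers such that, for $\mu$-almost every $x$,
\[
 D_N(x) \geq \delta(N)^{1+\eps} \quad \text{for infinitely many $N$.}
\]
\end{theorem}

For example, if $\varphi(u) = \exp(-(\log u)^\theta)$ with $0 < \theta < 1$, the optimal constant $c$ in the rate $\exp(-c(\log N)^\theta)$ is $2^{\theta-1}$, whereas \eqref{second:eq} yields $1/2$.

In case (ii), concavity implies that $\omega(t)/t$ is nonincreasing. Together with the other hypotheses, this gives the following estimates, which we will use freely:
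\[
 \delta(N) = N^{-o(1)}, \qquad \log N = \delta(N)^{-o(1)}, \qquad \delta(N^{1+o(1)}) = \delta(N)^{1+o(1)}.
\]

We start with the upper bounds. Fix $\mu$ and $(a_n)$, and set
\[
 \gamma_p(N) = \sup_{|A| = N} \frac{\|S_A\|_{L^p(\mu)}}{N}, \qquad \Delta_k(x) = \max_{2^{k-1} < N \leq 2^k} D_N(x).
\]

\begin{lemma}
\label{blocks:lemma}
If $p \geq 1$ and $H \leq 2^k$ is a power of two, then
\[
 \|\Delta_k\|_{L^p(\mu)} \ll \bigl( 1/H + \gamma_p(2^k/H) \bigr) \log 2H.
\]
\end{lemma}

\begin{proof}
The Erd\H{o}s--Tur\'an inequality \cite[Chapter 2]{kuipers:niederreiter} states that
\[
 D_N(x) \ll \frac{1}{H} + \sum_{h \leq H} \frac{|S_N(hx)|}{hN}.
\]
Cut $a_1, \ldots, a_{2^k}$ into $H$ consecutive blocks $B_j$ of equal size. For every $N \leq 2^k$ we have $|S_N(hx)| \leq 2^k/H + \sum_j |S_{hB_j}(x)|$. Substitute this and take norms.
\end{proof}

To do better than \eqref{second:eq} we estimate the first moment directly, using the majorant property of even exponents that goes back to Hardy and Littlewood; see \cite[Chapter 7]{montgomery}.

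\begin{lemma}
\label{majorant:lemma}
If $B$ is contained in a set of $R$ consecutive integers and $m$ is a positive integer, then
\[
 \int |S_B| \, d\mu \leq |B|^{1 - 1/(2m)} \Bigl( 2\sum_{|u|<2R} |\hat\mu(u)|^{2m} \Bigr)^{1/(2m)}.
\]
\end{lemma}

\begin{proof}
We can assume $B \subseteq [0,R)$. Choose a Borel function $f$ with $|f| = 1$ and $f S_B = |S_B|$, and let $d\sigma = f \, d\mu$. Then $\int |S_B| \, d\mu = \sum_{b \in B} \hat\sigma(b)$. By H\"older's inequality, it suffices to bound $\sum_{b \in B} |\hat\sigma(b)|^{2m}$ by the expression in parentheses. Since $\hat K_{2R} \geq 1/2$ on $B$, this sum is at most twice
\[
 \sum_u \hat K_{2R}(u) |\hat\sigma(u)|^{2m} = \int K_{2R}\Bigl( \sum_{j \leq m} (x_j - y_j) \Bigr) \prod_{j \leq m} f(x_j)\overline{f(y_j)} \, d\mu(x_j)\, d\mu(y_j).
\]
The kernel is nonnegative, so replacing $f$ by $1$ can only increase the integral. The result is $\sum_u \hat K_{2R}(u)|\hat\mu(u)|^{2m}$, which is at most $\sum_{|u|<2R} |\hat\mu(u)|^{2m}$.
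\end{proof}

This is useful only for sets of moderate diameter. Fortunately, the second moment is small for sets that are spread out.

\begin{lemma}
\label{first:lemma}
In case (ii), $\gamma_1(N) \leq \delta(N)^{1-o(1)}$.
\end{lemma}

\begin{proof}
Suppose $|\hat\mu(u)| \leq C\varphi(|u|)$ for $u \neq 0$, with $C \geq 1$. Let $|A| = N$, $R = N^2$, and $\beta = \omega(\log R)/\log R$. Then $\beta = o(1)$, and $\delta = \delta(N)$ equals $N^{-\beta}$. Split $A$ into the pieces $A \cap [jR,(j+1)R)$, and call a piece \emph{small} if it has at most $\delta^2 N$ elements.

Let $A'$ be the union of the small pieces. Each element of $A'$ is within distance $R$ of at most $3\delta^2N$ elements of $A'$, so
\[
 \int |S_{A'}|^2 \, d\mu \leq 3\delta^2N^2 + C\varphi(R)N^2 = (3 + C)\delta^2N^2.
\]
Hence $\int |S_{A'}| \, d\mu \ll \delta N$.

Now let $B$ be a piece that is not small, so that $|B| > N^{1-2\beta}$. Let $m = \lceil 1/(2\beta) \rceil$. Since $\omega(t)/t$ is nonincreasing, $\varphi(u) \leq \min(u,R)^{-\beta}$, and therefore
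\[
 2\sum_{|u|<2R} |\hat\mu(u)|^{2m} \leq C^{2m}(10 + 4\log R).
\]
As $1/(2m) = \beta(1 - o(1))$, Lemma~\ref{majorant:lemma} gives
\[
 \int |S_B| \, d\mu \leq C|B| \left( \frac{10 + 4\log R}{N^{1-2\beta}} \right)^{1/(2m)} = |B|\,\delta^{1-o(1)},
\]
where the $o(1)$ does not depend on $A$ or $B$. Summing over the pieces finishes the proof.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{rate:thm}]
In case (i), \eqref{second:eq} gives $\gamma_2(N) \ll (\log N)^{-\alpha/2}$. Lemma~\ref{blocks:lemma}, with $H$ comparable to $k^\alpha$, gives $\|\Delta_k\|_{L^2(\mu)} \ll k^{-\alpha/2}\log k$. Hence
\[
 \mu(\{x \st \Delta_k(x) > \delta(2^k)^{1-\eps}\}) \ll k^{-1-\eps(\alpha-1)}(\log k)^2.
\]
In case (ii), take $H$ comparable to $1/\delta(2^k) = 2^{o(k)}$. Lemmas~\ref{blocks:lemma} and \ref{first:lemma} give $\|\Delta_k\|_{L^1(\mu)} \leq \delta(2^k)^{1-o(1)}$. So the same set has measure at most $\delta(2^k)^{\eps-o(1)}$, which decreases faster than any power of $k$. In both cases the measures are summable, and the Borel--Cantelli lemma applies.
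\end{proof}

We turn to the lower bounds. Koksma's inequality \cite[Chapter 2]{kuipers:niederreiter} gives $|S_N| \ll ND_N$. Since $\eps$ is arbitrary and $\delta(N) \to 0$, it is enough to verify the hypothesis of Lemma~\ref{gluing:lemma} with $\eta = \delta^{1+\eps}$. This function has the required monotonicity; in case (ii) that is because the slopes of $\omega$ tend to $0$.

As in Kaufman's construction \cite{kaufman}, we obtain Fourier decay by averaging over rationals with prime denominators. Let $Q$ be a large integer. Choose a prime $q \in (Q,2Q]$ uniformly at random, and then a residue $a$ modulo $q$ uniformly at random. There are $\gg Q/\log Q$ such primes, so
\begin{equation}
\label{primes:eq}
 \Pr(q \text{ divides } w) \ll \frac{\log R}{Q} \qquad \text{for $0 < |w| < R$.}
\end{equation}
On the other hand, the normalized Gauss sum $g(a,q) = q^{-1}\sum_{v \bmod q} e(av^2/q)$ has modulus $q^{-1/2}$ or $1$. If $J$ is an interval of at least $Q^2$ integers, then splitting it into complete periods and a remainder gives
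\begin{equation}
\label{gauss:eq}
 \Bigl| \frac{1}{|J|}\sum_{v \in J} e(av^2/q) - g(a,q) \Bigr| \leq \frac{4}{Q}, \qquad |g(a,q)| \geq \frac{1}{\sqrt{2Q}}.
\end{equation}
The constructions exploit the gap between $1/Q$ and $1/\sqrt Q$.

\begin{proof}[Proof of the lower bound in case (ii)]
Given $L$, let $N$ be large. Write $\delta = \delta(N)$, $Q = \lceil \delta^{-2-\eps} \rceil = N^{o(1)}$, and $R = N^2Q^2$. Use the single set $A = \{1^2, 2^2, \ldots, N^2\}$, and let $F(x)$ be the expectation of $K_R(x - a/q)$.

We have $\hat F(w) = \hat K_R(w)\Pr(q \text{ divides } w)$. This vanishes for $|w| \geq R$, and by \eqref{primes:eq} it is at most $\delta^{2+\eps-o(1)}$ for the other $w \neq 0$. Since $\varphi(LR) = \delta^{2+o(1)}$, condition (a) holds.

If $\|x - a/q\| < 1/(N^2Q)$, then \eqref{gauss:eq} gives
\[
 \frac{|S_A(x)|}{N} \geq \frac{1}{\sqrt{2Q}} - \frac{4 + 2\pi}{Q} > \delta^{1+\eps}.
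\]
By \eqref{fejer:eq}, the other points have mass at most $1/(2Q) \leq 1/L$ under $K_R(x - a/q)$. This gives (b).
\end{proof}

In case (i) we cannot afford the factor $\log R$ in \eqref{primes:eq}. To avoid it we replace integers by polynomials in many variables, as in a Reed--Muller code. We then spread the bad event over many values of $N$, as in Section~\ref{decay:section}.

\begin{proof}[Proof of the lower bound in case (i)]
Fix an integer $m$ with $2/m < (\alpha-1)\eps$. Given $L$, let $d$ be a large even integer; implied constants may depend on $\alpha$, $\eps$, $m$, and $L$. Set
\begin{gather*}
 k = d^m, \qquad t = (2d)^m, \qquad Q = \lceil k^{\alpha-1+2/m} \rceil, \\
 W = (Q^2 + k)^2, \qquad R = 2tLW^2Q^2, \qquad B = 2R.
\end{gather*}
Thus $t \ll k$ and $\log B \ll \log k$. List the monomials in $X_1, \ldots, X_m$ with all exponents less than $2d$ as $M_0, \ldots, M_{t-1}$. For an integer polynomial $f = \sum f_j M_j$, put $\kappa(f) = \sum f_j B^j$. The map $\kappa$ is injective on the polynomials with $|f_j| < R$ for all $j$.

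There are $k-1$ nonconstant monomials with all exponents less than $d$. For $i < k$, let $P_i$ consist of the polynomials obtained by adding a constant in $\{1, \ldots, Q^2\}$ to the sum of some subset of the first $i$ of these monomials. The squares of the elements of $P_i$ are distinct, and each has nonnegative coefficients with sum at most $W$. So the set
\[
 C_i = \{ \kappa(v^2) \st v \in P_i \}
\]
has $2^iQ^2$ elements.

Choose $q$ and $a$ as above, and independently of $a$ choose $z$ uniformly from $(\ZZ/q\ZZ)^m$. Put $y_j = aM_j(z)/q \bmod 1$, and define
\[
 G_y(x) = \prod_{j<t} K_R(B^jx - y_j).
\]
This is a density of degree less than $B^t$. Its frequencies are the numbers $\kappa(f)$ with all $|f_j| < R$, and
\[
 \hat G_y(\kappa(f)) = e(af(z)/q)\prod_{j<t} (1 - |f_j|/R).
\]
Let $G$ be the expectation of $G_y$. Averaging over $a$ shows that $|\hat G(\kappa(f))|$ is at most the probability that $f(z) \equiv 0 \pmod q$. If $f \neq 0$, then by \eqref{primes:eq} the probability that $q$ divides all the coefficients of $f$ is $O((\log R)/Q)$. For any other $q$, the Schwartz--Zippel lemma bounds the probability that $f(z) \equiv 0$ by $\deg f/q \leq 2dm/Q$. Hence
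\begin{equation}
\label{bias:eq}
 |\hat G(w)| \ll d/Q \qquad \text{for all $w \neq 0$.}
\end{equation}

Next we show that the sums $S_{C_i}$ are large on most of the mass of $G$. Since $\hat G_y(B^j) = (1 - 1/R)e(y_j)$, we have
\[
 \int \sum_{j<t} |e(B^jx) - e(y_j)|^2 \, G_y(x) \, dx = \frac{2t}{R} = \frac{1}{LW^2Q^2}.
\]
So outside a set of $G_y$-mass at most $1/L$, we have $|e(B^jx) - e(y_j)| \leq 1/(WQ)$ for every $j$. For such an $x$ and any $v \in P_i$, it follows that
\[
 |e(\kappa(v^2)x) - e(av(z)^2/q)| \leq 1/Q.
\]
Sum over $v$, applying \eqref{gauss:eq} to the sum over the constant term. We find that $S_{C_i}(x)/|C_i|$ is within $5/Q$ of $g(a,q)$. Therefore the set
\[
 V = \{ x \st \text{$|S_{C_i}(x)| > |C_i|/(2\sqrt Q)$ for all $i < k$} \}
\]
satisfies $\int_V G_y \geq 1 - 1/L$ for every $y$, and so $\int_V G \geq 1 - 1/L$.

By Bertrand's postulate there are primes $B^t < p_0 < \cdots < p_{k-1} \leq 2^kB^t$. Define
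\[
 F(x) = \frac{2}{k}\sum_{k/2 \leq i < k} G(p_ix), \qquad A_i = p_iC_i \quad (k/2 \leq i < k).
\]
The primes exceed the degree of $G$, so distinct summands share no nonzero frequency. By \eqref{bias:eq}, for $w \neq 0$ we have
\[
 |\hat F(w)| \ll \frac{d}{kQ} \leq k^{-\alpha-1/m}.
\]
Every nonzero frequency $w$ of $F$ satisfies $|w| \leq 2^kB^{2t}$, so $\varphi(L|w|) \gg (k\log k)^{-\alpha}$. Thus (a) holds for large $d$.

Finally, $n_i < 2|A_i|$ and $\log n_i \gg k$. By the choice of $m$,
\[
 n_i\eta(n_i) \ll |A_i|\,k^{-(\alpha-1)(1+\eps)/2} = o(|A_i|/\sqrt Q).
\]
So for large $d$, the set $U$ contains $\{x \st p_ix \in V\}$ whenever $k/2 \leq i < k$, and (b) follows.
\end{proof}

\section{Characterizations of Schnorr and Martin-L\"of randomness}
\label{randomness:section}

We use the following standard descriptions of these two notions; see \cite{downey:hirschfeldt} for background and \cite{miyabe} for integral tests. A real $x \in [0,1]$ fails to be Martin-L\"of random if and only if it lies in infinitely many members of a computable sequence of closed dyadic intervals of finite total length. Equivalently, $T(x) = \infty$ for some lower semicomputable $T \geq 0$ with finite integral. For Schnorr randomness one requires, in addition, that the total length or the integral be a computable real.

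Call a function $\psi$ from positive integers to positive integers \emph{admissible} if it is nondecreasing and $\sum 1/(N\psi(N))$ converges. If $\psi$ is admissible and $(a_n)$ is an increasing sequence of positive integers, then
\begin{equation}
\label{root:eq}
 |S_N(x)| = o\bigl( \sqrt{N\psi(N)} \bigr)
\end{equation}
for almost every $x$. Berkes and Philipp \cite{berkes:philipp} showed that, for regular $\psi$, the convergence of the series cannot be dispensed with. So \eqref{root:eq} is the sharp form of the estimate $S_N(x) = o(N)$ behind Weyl's theorem. We show that it has a converse.

\begin{theorem}
\label{randomness:thm}
Let $(a_n)$ range over increasing sequences of positive integers, and let $\psi$ range over admissible functions.
\begin{enumerate}
 \item A set $E \subseteq [0,1]$ is null if and only if there are $(a_n)$ and $\psi$ for which \eqref{root:eq} fails at every point of $E$.
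 \item A real $x \in [0,1]$ is Martin-L\"of random if and only if \eqref{root:eq} holds for all computable $(a_n)$ and $\psi$.
 \item A real $x \in [0,1]$ is Schnorr random if and only if \eqref{root:eq} holds for all computable $(a_n)$ and $\psi$ such that $\sum 1/(N\psi(N))$ is computable.
\end{enumerate}
All three statements remain true if we allow only sequences with $a_n \in \{2n, 2n+1\}$.
\end{theorem}

The point is that any test for randomness can be coded into such a sequence.

\begin{lemma}
\label{coding:lemma}
Let $(I_k)_{k \geq 1}$ be closed dyadic subintervals of $[0,1]$ of finite total length. There are an admissible $\psi$ and a sequence with $a_n \in \{2n,2n+1\}$, both computable from $(I_k)$, such that \eqref{root:eq} fails at every $x$ lying in infinitely many $I_k$. If $(I_k)$ and its total length are computable, so is $\sum 1/(N\psi(N))$.
\end{lemma}

\begin{proof}
Subdividing each interval in turn and renumbering, we can assume that the lengths $\ell_k$ of the $I_k$ are nonincreasing. Let $\psi_k = \min(1/\ell_k, 2^k)$. Put $\psi(N) = \psi_k$ for $4^k \leq N < 4^{k+1}$, and $\psi(N) = 1$ for $N < 4$. The sum of $1/(N\psi(N))$ over the $k$th range is at most $3(\ell_k + 2^{-k})$. So $\psi$ is admissible, and the last claim holds.

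For each $k$, let $L = \lfloor 2^k\sqrt{\psi_k} \rfloor$ and $m = \lceil L/\psi_k \rceil$. Since $m/L \geq \ell_k$, we can choose rationals $y_1, \ldots, y_m$ such that every point of $I_k$ is within $1/L$ of one of them. Since $mL \leq L^2/\psi_k + L \leq 2 \cdot 4^k$, we can choose disjoint intervals $J_1, \ldots, J_m$ of $L$ integers each, lying strictly between $4^k$ and $4^{k+1}$. Choose signs $s_n = \pm 1$ such that, for each $j$,
\[
 \Bigl| \sum_{n \in J_j} s_n e(2ny_j) \Bigr| > L/3.
\]
Because $|\cos\theta| + |\sin\theta| \geq 1$, either the signs of the real parts or those of the imaginary parts of the terms $e(2ny_j)$ will do, and a suitable choice can be found by search. Set the remaining signs equal to $1$, and let $a_n = 2n + (1 + s_n)/2$.

If $x$ is an integer, then $S_N(x) = N$ and \eqref{root:eq} fails. Otherwise, write $Z_N(x) = \sum_{n \leq N} s_ne(2nx)$. We have
\[
 S_N(x) = \frac{e(x) - 1}{2}\, Z_N(x) + \frac{1}{2}\sum_{u=2}^{2N+1} e(ux),
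\]
and the last sum is bounded in $N$. Suppose $x \in I_k$, and take $j$ with $|x - y_j| \leq 1/L$. The function $n \mapsto e(2n(y_j - x))$ has variation at most $4\pi$ on $J_j$. By partial summation, the sum of $s_ne(2nx)$ over some initial segment of $J_j$ has modulus at least $L/(3 + 12\pi)$. Hence there is an $N$ with $4^k \leq N < 4^{k+1}$ and
\[
 |Z_N(x)| \gg L \gg \sqrt{N\psi(N)}.
\]
If this happens for infinitely many $k$, then \eqref{root:eq} fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{randomness:thm}]
Every null set is covered infinitely often by a sequence of dyadic intervals of finite total length. So Lemma~\ref{coding:lemma} gives one direction of each statement. For the other, given $(a_n)$ and $\psi$, let
\[
 T(x) = \sum_{k \geq 1} \frac{\max_{N \leq 2^{k+1}} |S_N(x)|^2}{2^k\psi(2^k)}.
\]
If $T(x)$ is finite, the terms tend to $0$ and \eqref{root:eq} holds. The Carleson--Hunt theorem \cite{hunt} states that the maximal partial sum operator for Fourier series is bounded on $L^2$. Applied to $S_{2^{k+1}}$, it bounds the integral of the $k$th term by an absolute constant times
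\[
 \frac{1}{\psi(2^k)} \leq \sum_{2^{k-1} < N \leq 2^k} \frac{2}{N\psi(N)}.
\]
So $T$ is integrable. If $(a_n)$ and $\psi$ are computable, the terms of $T$ are uniformly computable functions, and $T$ is lower semicomputable. If $\sum 1/(N\psi(N))$ is also computable, the same bound controls the tails effectively, and $\int T$ is computable.
\end{proof}

\section{Two questions about UD random reals}
\label{questions:section}

Let $V$ now denote the set of $x \in [0,1]$ having a binary expansion in which no initial segment contains more 0's than 1's. Avigad \cite[Section 4]{avigad} asked whether $V$ contains a UD random real and, more generally, whether Weyl's theorem holds for some measure on $V$.

\begin{theorem}
\label{ballot:thm}
Weyl's theorem holds for a probability measure supported on $V$. In particular, $V$ contains UD random reals.
\end{theorem}

\begin{proof}
We use the random walk conditioned to stay nonnegative, and split the measure at one scale, as in the restriction argument of \cite{mockenhaupt}. Let $W_n(x)$ be the number of 1's minus the number of 0's among the first $n$ digits of $x$. Let $h_n = W_n + 1$ where $W_1, \ldots, W_n$ are all nonnegative, and $h_n = 0$ elsewhere.

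On each dyadic interval of length $2^{-n}$ where $h_n > 0$, the difference $h_{n+1} - h_n$ is $-1$ on the left half and $1$ on the right half. Elsewhere it vanishes. So the measures $h_n \, d\lambda$ converge weakly to a probability measure $\mu$ on $V$. By the reflection principle, the intervals in question have total length $2^{-n}\binom{n}{\lfloor n/2 \rfloor} \ll n^{-1/2}$. Integrating over each of them gives, for $u \neq 0$,
\[
 |\hat h_{n+1}(u) - \hat h_n(u)| \ll n^{-1/2}\min(|u|/2^n, \, 2^n/|u|).
\]
Summing, we get $|\hat\mu(u) - \hat h_n(u)| \ll n^{-1/2}$ uniformly in $u$. Since $h_n \leq n + 1$, for $|A| = N$ we have
\[
 \int |S_A|^2 \, d\mu \leq (n+1)N + O(N^2n^{-1/2}).
\]
With $n = \lceil N^{2/3} \rceil$ this is $O(N^{5/3})$, so \eqref{del:eq} holds.
\end{proof}

Since $V$ is an effectively closed null set, there are UD random reals that are not Kurtz random. This is stated in \cite{avigad}, but the example in Section 3 of the arXiv version needs to be replaced. It is the set of $x$ whose binary digits in places $m$ and $2m$ agree for every $m = 4^n$. For such an $x$, the points $(2^{m-1}x, 2^{2m-1}x)$ avoid $(0,\frac12) \times (\frac12,1)$ modulo one. By the Weyl criterion in two dimensions, there is a nonzero pair of integers $(b,c)$ such that $((b2^{m-1} + c2^{2m-1})x)$ is not uniformly distributed. These multipliers are computable and eventually distinct, so $x$ is not UD random.

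The second question concerns selection rules. A \emph{selection rule} decides, from the digits preceding a position, whether to select that position. A real is \emph{stochastic} for a family of rules if, whenever one of them selects infinitely many of its binary digits, the selected digits contain 1's with limiting frequency $1/2$. It is \emph{Church stochastic} if it is stochastic for the computable rules.

\begin{theorem}
\label{church:thm}
For every countable family of selection rules there is a stochastic real that is not UD random. In particular, Church stochasticity does not imply UD randomness.
\end{theorem}

\begin{proof}
List the rules as $f_1, f_2, \ldots$, including the rule that selects everything. As in Ville's construction \cite[Section 6.5]{downey:hirschfeldt}, we attend to finitely many at a time. Let $g(t) = t + (t+1)^4$, $t_0 = 2$, and $t_s = g^{(s)}(t_{s-1}) + 1$, where $g^{(s)}$ is the $s$th iterate. Call the integers in $(t_{s-1},t_s]$ the $s$th \emph{group}. Divide the digit positions into consecutive intervals $J_k = (p_k, p_k + k]$, one for each $k \geq 3$. We take the groups in increasing order, but within a group we take $k$ in \emph{decreasing} order.

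Generate the digits of $x$ one at a time. If $k$ is in group $s$, call a position in $J_k$ \emph{free} if it is selected by some $f_i$, with $i \leq s$, that has selected fewer than $k^4$ earlier positions. Fill a free position by tossing a fair coin, and fill any other position with $0$.

Among the first $n$ positions selected by $f_i$, any that is not free lies in some $J_k$ with $k \leq t_{i-1}$ or $k^4 \leq n$. There are at most $t_{i-1}^2 + \sqrt n$ of these. By the strong law for bounded martingale differences, the excess of 1's over 0's at the remaining ones is almost surely $o(n)$. So $x$ is almost surely stochastic.

We claim that each group contains a $k$ such that $J_k$ has no free position. If not, assign each $k$ in group $s$ to a rule that frees a position in $J_k$. This splits the group into at most $s$ classes. If a class $X$ has least element $k$, its rule selected at least $|X| - 1$ positions before $J_k$, so $|X| \leq k^4$. Order the classes by their least elements, and let $c_r$ be the total size of the first $r$. The next class has least element at most $t_{s-1} + c_r + 1$, so $t_{s-1} + c_{r+1} \leq g(t_{s-1} + c_r)$. This gives $t_s \leq g^{(s)}(t_{s-1})$, a contradiction.

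Thus $\|2^{p_k}x\| \leq 2^{-k}$ for infinitely many $k$. For these $k$, the set $A_k = 2^{p_k}\{1, \ldots, 2^{k-3}\}$ satisfies $|S_{A_k}(x)| \geq |A_k|/\sqrt 2$. Listing translates of $A_3, A_4, \ldots$ one after another gives a computable increasing sequence. Since $|A_3| + \cdots + |A_k| < 2|A_k|$, the averages $S_N(x)/N$ do not tend to $0$.
\end{proof}

\section{Final comments}

The amount of randomness in Weyl's theorem depends on the rate with which it is stated. Without a rate, the theorem needs only slightly more than logarithmic Fourier decay, and it tolerates the one-sided behavior of Theorem~\ref{ballot:thm}. With the square-root rate, it detects every null set.

Theorem~\ref{rate:thm} does not cover all the ground in between. It does not treat polynomial decay, where rounding $1/\beta$ to an even integer in Lemma~\ref{first:lemma} is no longer negligible. It also identifies the rate only up to $\eps$ in the exponent, which is too coarse near the threshold of Theorem~\ref{decay:thm}. This suggests the following:
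\begin{quote}
 What is the optimal discrepancy for decay $1/(\log u \, (\log\log u)^\alpha)$, where $\alpha > 1$?
\end{quote}

Theorem~\ref{randomness:thm} quantifies over the function $\psi$, and one may hope to remove this parameter. By Fatou's lemma, for any sequence of distinct integers, $\liminf |S_N(x)|/\sqrt N$ is finite almost everywhere.
\begin{quote}
 Does this statement also characterize the null sets? Which reals satisfy it for all computable sequences?
\end{quote}

\begin{thebibliography}{99}

\bibitem{avigad} J. Avigad, Uniform distribution and algorithmic randomness, \emph{J. Symbolic Logic} 78 (2013), 334--344. Section numbers refer to arXiv:1203.4126.

\bibitem{becher:grigorieff} V. Becher and S. Grigorieff, Randomness and uniform distribution modulo one, \emph{Inform. and Comput.} 285 (2022); arXiv:2104.10202.

\bibitem{berkes:philipp} I. Berkes and W. Philipp, The size of trigonometric and Walsh series and uniform distribution mod 1, \emph{J. London Math. Soc.} (2) 50 (1994), 454--464.

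\bibitem{calvert:franklin} W. Calvert and J. N. Y. Franklin, Genericity and UD-random reals, \emph{J. Log. Anal.} 7 (2015).

\bibitem{del} H. Davenport, P. Erd\H{o}s, and W. J. LeVeque, On Weyl's criterion for uniform distribution, \emph{Michigan Math. J.} 10 (1963), 311--314.

\bibitem{downey:hirschfeldt} R. G. Downey and D. R. Hirschfeldt, \emph{Algorithmic Randomness and Complexity}, Springer, 2010.

\bibitem{hunt} R. A. Hunt, On the convergence of Fourier series, in \emph{Orthogonal Expansions and their Continuous Analogues}, Southern Illinois Univ. Press, 1968, 235--255.

\bibitem{kaufman} R. Kaufman, On the theorem of Jarn\'{\i}k and Besicovitch, \emph{Acta Arith.} 39 (1981), 265--267.

\bibitem{kuipers:niederreiter} L. Kuipers and H. Niederreiter, \emph{Uniform Distribution of Sequences}, Wiley, 1974.

\bibitem{lyons} R. Lyons, The measure of non-normal sets, \emph{Invent. Math.} 83 (1986), 605--616.

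\bibitem{miyabe} K. Miyabe, $L^1$-computability, layerwise computability and Solovay reducibility, \emph{Computability} 2 (2013), 15--29.

\bibitem{mockenhaupt} G. Mockenhaupt, Salem sets and restriction properties of Fourier transforms, \emph{Geom. Funct. Anal.} 10 (2000), 1579--1587.

\bibitem{montgomery} H. L. Montgomery, \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}, Amer. Math. Soc., 1994.

\bibitem{rute} J. Rute, On the close interaction between algorithmic randomness and constructive/computable measure theory, arXiv:1812.03375.

\bibitem{weyl} H. Weyl, \"Uber die Gleichverteilung von Zahlen mod.\ Eins, \emph{Math. Ann.} 77 (1916), 313--352.

\end{thebibliography}

\end{document}
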